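\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Generic LSF by analytic continuation]{Generic regularity of level set
flows with spherical singularity by analytic continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun and Xue proved that a generic mean curvature flow ending in a round point
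becomes round at the slowest possible rate, so that in the mean convex case its
arrival time is $C^2$ but not $C^3$. We give a short proof. The slowest mode is
absent exactly where a certain real analytic function of the initial
hypersurface vanishes, and the identity theorem reduces genericity to a
computation at the round sphere.
\end{abstract}

\maketitle

\section{Introduction}

A mean curvature flow (MCF) is a family $\{\bM_\tau\}$ of hypersurfaces of
$\R^{n+1}$ moving with normal velocity $-H\bn$, where $\bn$ is the outer unit
normal and $H$ is the mean curvature. The level set flow (LSF), proposed by
Osher--Sethian \cite{OS} and developed by Evans--Spruck \cite{ES} and
Chen--Giga--Goto \cite{CGG}, extends this motion past singularities. If $\bM_0$
is closed and mean convex, that is $H\ge0$, the LSF is encoded by the
\emph{arrival time} $U$ on the open region $\Omega$ bounded by $\bM_0$. Its level
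sets are the $\bM_\tau$, and it is a viscosity solution of
\[
|\nabla U|\operatorname{div}\frac{\nabla U}{|\nabla U|}=-1 .
\]
By the regularity of the LSF we mean the regularity of $U$ in $\Omega$.

A singularity at $(x_*,T)$ is examined through the rescaled mean curvature flow
(RMCF) $M_t=e^{t/2}(\bM_{T-e^{-t}}-x_*)$. It is called \emph{spherical} if $M_t$
converges smoothly to the round sphere of radius $\sqrt{2n}$ about the origin.
Convex hypersurfaces end in this way, by Huisken \cite{H1} and Gage--Hamilton
\cite{GH}, and Huisken \cite{H2} showed that their arrival times are $C^2$. For
$n\ge2$, Sesum \cite{Se} found convex examples that are not $C^3$. Strehlke
\cite{St} determined all the possible rates of convergence of the RMCF, with the
corresponding expansions of $U$. The slowest rate is $e^{-t/n}$. Recently
Huang--Zhu \cite{HZ1,HZ2} identified the optimal regularity of convex arrival
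times in every dimension. For general mean convex flows, see
Colding--Minicozzi \cite{CM}.

Sun and Xue \cite{SX} showed that the behavior found by Sesum is the typical
one. Fix $2<r\le\infty$. Let $\cH$ be the space of closed embedded $C^r$
hypersurfaces of $\R^{n+1}$ whose MCF is smooth until it disappears in a single
spherical singularity, and let $\cG\subset\cH$ consist of the mean convex ones.
Both carry the $C^r$ topology: the hypersurfaces near $\Sigma$ are the
$\{x+f(x)\bp(x):x\in\Sigma\}$, where $\bp$ is a transverse $C^r$ vector field
and $f$ is small in $C^r$. The purpose of this paper is to give a simpler proof
of their two theorems.

\begin{theorem}[Sun--Xue]\label{thm:main}
Let $n\ge2$. For all initial hypersurfaces in an open and dense subset of $\cG$,
the arrival time is $C^2$ and is not $C^3$.
\end{theorem}

It is deduced from a statement that needs no mean convexity.

\begin{theorem}[Sun--Xue]\label{thm:main2}
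Let $n\ge1$. For all initial hypersurfaces in an open and dense subset $\cR$ of
$\cH$, the RMCF converges to the sphere at the exact rate $e^{-t/n}$. More
precisely, its graph function over the sphere is
$e^{-t/n}P_2+O(e^{-5t/(4n)})$ in every $C^\ell$ norm, where $P_2\neq0$ is a
spherical harmonic of degree two.
\end{theorem}

\subsection*{Idea of proof}
As in \cite{SX}, call a singularity \emph{slow} if it has this asymptotic
behavior. The main difficulty is to show that the slow mode, which is visible
only near the singular time, can be excited from the initial time. Sun and Xue
use backward uniqueness to prove, following Herrero--Vel\'azquez \cite{HV}, that
the linearized flow has dense image. They then control the perturbed flow by
invariant cones, a \L ojasiewicz--Simon inequality, estimates for a centering
map, and Strehlke's asymptotic theorem.

We use none of these, and we do not look for a good perturbation. Instead we
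show that the initial hypersurfaces that are not slow are locally the zeros of a
\emph{real analytic} map. This gives openness at once. By the identity theorem,
it also shows that the interior of the non-slow set is both open and closed. The
flow itself joins every member of $\cH$ to a round sphere, where the map has
nonzero derivative. So that interior is empty.

To construct the map near the sphere, we flow for a fixed time and renormalize
by an explicit translation and dilation. This is an analytic contraction $\Phi$
with leading eigenvalue $\mu$, and the slow mode is measured by
$\lim\mu^{-j}\Phi^j$.

The tools are classical. The last limit is the one by which Koenigs \cite{K}
linearized a holomorphic map at an attracting fixed point. Obtaining analytic
dependence on data from the implicit function theorem is a standard device; see
Angenent \cite{A}. Asymptotic coefficients were treated as analytic functions of
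the initial data by Foias--Saut \cite{FS}, for the Navier--Stokes equations. The
expansions \eqref{eq:exp} and \eqref{eq:U} below, which we rederive, go back to
\cite{Se,St}. What is new here, to our knowledge, is the use of analytic
continuation along the flow to prove genericity.

Section \ref{S:sph} lists the standard facts we use and relates slow
singularities to the arrival time. Section \ref{S:local} treats hypersurfaces
near the sphere. Sections \ref{S:stable} and \ref{S:dense} prove stability and
denseness. The appendix deals with points where $H=0$.

\section{Spherical singularities and the arrival time}\label{S:sph}

Let $S^n$ be the unit sphere, with connection $\nabla$ and Laplacian $\Delta$.
Let $\pi_k$ be the $L^2$ projection onto the spherical harmonics of degree $k$,
on which $\Delta=-k(k+n-1)$, and let $E$ be the image of $\pi_2$. We write
\[
\Gamma_u=\{(1+u(\theta))\theta:\theta\in S^n\}
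\]
for radial graphs. A member of $\cH$ is isotopic through its flow to a radial
graph, so it is the image of a $C^r$ embedding of $S^n$.

Fix $0<\alpha<\beta<\min\{1,r-2\}$, and let $X=C^{2,\alpha}(S^n)$, with norm
$\|\cdot\|$. Given a time interval $[0,h]$, let $Y=C^{2+\alpha,1+\alpha/2}$ and
$Y'=C^{\alpha,\alpha/2}$ be the parabolic H\"older spaces on $S^n\times[0,h]$,
and let $Y_0=\{f\in Y:f(\cdot,0)=0\}$. We say that $F\in Y^{n+1}$
\emph{parametrizes an MCF} if each $F(\cdot,\tau)$ is an embedding and
$\langle\partial_\tau F,\bn\rangle=-H$. We rely on the following standard facts.

\begin{enumerate}
\item[(F1)] \emph{Schauder theory} \cite{LSU}. A uniformly parabolic linear
operator $\partial_\tau-a^{ij}\nabla_i\nabla_j-b^i\nabla_i-c$ with coefficients
in $Y'$ is an isomorphism $Y_0\to Y'$.

\item[(F2)] \emph{Well-posedness.} An embedding $F_0\in X^{n+1}$ generates a
unique MCF. On any $[0,h]$ before the singular time, it is parametrized by some
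$F\in Y^{n+1}$ that is smooth for $\tau>0$ and has $F(\cdot,0)=F_0$. (Solve the
DeTurck system $\partial_\tau F=g^{ij}\nabla_i\nabla_jF$ for a short time, then
cut off the tangential velocity.) The same holds with $\beta$ in place of
$\alpha$.

\item[(F3)] \emph{Convex flows} \cite{H1,GH}. The MCF of a closed strictly
convex hypersurface ends in a single spherical singularity.

\item[(F4)] \emph{Analytic maps between Banach spaces} \cite{D,M}. The implicit
function theorem holds in the analytic category. A real analytic map extends
locally to a holomorphic map of the complexified spaces. A uniform limit of
holomorphic maps is holomorphic.
\end{enumerate}

Suppose that $\bM_\tau$ has a spherical singularity at $(x_*,T)$. For $\tau$
close to $T$,
\begin{equation}\label{eq:v}
\bM_\tau=x_*+R\,\Gamma_{v(\cdot,\tau)},\qquad R=\sqrt{2n(T-\tau)},
\end{equation}
where $v\to0$ in $C^\infty$. We shall see in Section \ref{S:local} that there is
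always a $P\in E$ such that
\begin{equation}\label{eq:exp}
v=R^{2/n}P+O(R^{3/n})\quad\text{in }C^0(S^n)\text{ as }\tau\to T.
\end{equation}

\begin{definition}
The singularity is \emph{slow} if \eqref{eq:exp} holds with $P\ne0$. We then
also call the initial hypersurface, and any embedding onto it, slow.
\end{definition}

Slowness is unchanged by translations, by dilations, and by passing to a later
time slice. Since $v$ is bounded in every $C^m$, interpolation shows that the
error in \eqref{eq:exp} is $O(R^{5/(2n)})$ in every $C^\ell$. The RMCF is
$\sqrt{2n}\,\Gamma_v$ and $R=\sqrt{2n}\,e^{-t/2}$. Hence a slow singularity has
the asymptotics stated in Theorem \ref{thm:main2}.

\begin{proposition}\label{prop:arrival}
Let $n\ge2$ and let $\Sigma\in\cG$ be slow. Then its arrival time is $C^2$ and
is not $C^3$.
\end{proposition}

\begin{proof}
Assume $x_*=0$. The strong maximum principle gives $H>0$ for $\tau>0$, so $U$ is
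smooth in $\Omega\setminus\{0\}$. The parabolic blow-ups at $(0,T)$ converge
smoothly to the shrinking sphere, whose speed is nonzero. Thus
$\lambda^{-2}(U(\lambda x)-T)\to-|x|^2/(2n)$ smoothly on annuli as
$\lambda\to0$. It follows that $DU(x)=-x/n+o(|x|)$ and $D^2U(x)\to-I/n$ as
$x\to0$. So $U$ is $C^2$, as in \cite{H2}.

On $\bM_\tau$ we have $|x|=R(1+v)$ and $U=T-R^2/(2n)$. By \eqref{eq:exp},
\begin{equation}\label{eq:U}
U(x)=T-\frac{|x|^2}{2n}+\frac1n|x|^{2+2/n}P\Big(\frac{x}{|x|}\Big)
+O(|x|^{2+3/n}).
\end{equation}
If $U$ were $C^3$, Taylor's theorem would give
$U(x)+U(-x)=2T-|x|^2/n+o(|x|^3)$. Since $P$ is even and $2+2/n\le3$, this
contradicts \eqref{eq:U} unless $P=0$.
\end{proof}

\section{Local dynamics near the sphere}\label{S:local}

In this section we detect the slow mode of a nearly round hypersurface by an
analytic map. Let $B_\delta$ be the open ball of radius $\delta$ about $0$ in
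$X$.

\begin{theorem}\label{thm:local}
There are $\delta>0$ and a real analytic map $A:B_\delta\to E$, with
\[
A(u)=\pi_2u+O(\|u\|^2),
\]
that have the following property. For each $u\in B_\delta$, the MCF of
$\Gamma_u$ ends in a spherical singularity, and \eqref{eq:exp} holds with $P$ a
positive multiple of $A(u)$.
\end{theorem}

We need one lemma, which will be used again in Section \ref{S:stable}. It says
that any small deformation of a flow can be corrected to a flow, analytically,
by moving along a prescribed transverse field.

\begin{lemma}\label{lem:analytic}
Let $F\in Y^{n+1}$ parametrize an MCF, and let $\bp\in Y^{n+1}$ satisfy
$\langle\bp,\bn\rangle>0$. There is a real analytic map $V\mapsto f_V$ from a
neighborhood of $0$ in $Y^{n+1}$ to $Y_0$, vanishing at $V=0$, such that
$F+V+f_V\bp$ parametrizes an MCF.
\end{lemma}

\begin{proof}
For $G$ near $F$, put $g_{ij}=\langle\nabla_iG,\nabla_jG\rangle$ and
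\[
\cE(G)=\det\big(\partial_\tau G-g^{ij}\nabla_i\nabla_jG,\
\nabla_1G,\dots,\nabla_nG\big),
\]
computed in an oriented orthonormal frame of $S^n$. The normal part of
$g^{ij}\nabla_i\nabla_jG$ is $-H\bn$, so $G$ parametrizes an MCF if and only if
$\cE(G)=0$. Now $\cE(G)$ is a polynomial in $\partial_\tau G$, $\nabla G$,
$\nabla^2G$ and $(\det g)^{-1}$, and $Y'$ is a Banach algebra. So $\cE$ is
analytic with values in $Y'$. The derivative of $\cE(F+V+f\bp)$ in $f\in Y_0$ at
$(V,f)=(0,0)$ is
\[
f\longmapsto\det(\bp,\nabla_1F,\dots,\nabla_nF)\,
(\partial_\tau f-g^{ij}\nabla_i\nabla_jf)+b^i\nabla_if+cf,
\]
with all coefficients in $Y'$. The determinant does not vanish, so this is an
isomorphism by (F1). Apply the analytic implicit function theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
\emph{Step 1: the renormalized flow map.}
Let $s(\tau)=\sqrt{1-2n\tau}$ be the radius of the shrinking unit sphere. Let
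$\rho\in(0,1/2)$, to be fixed below, and define $h$ by $s(h)=\rho$. For $u\in X$
define $c(u)\in\R^{n+1}$ by $\langle c(u),\theta\rangle=\pi_1u(\theta)$. Apply
Lemma \ref{lem:analytic} on $[0,h]$ with
\[
F=s\theta,\qquad\bp=\theta,\qquad V=u\theta+\frac\tau h\,c(u).
\]
For small $u$, it shows that the flow of $\Gamma_u$ at time $\tau$ is
\begin{equation}\label{eq:step}
\frac\tau h\,c(u)+s(\tau)\,\Gamma_{w_u(\cdot,\tau)},
\end{equation}
where $w_u=(u+f_V)/s\in Y$ is analytic in $u$.

The part of the normal displacement $sw_u+(\tau/h)\pi_1u$ that is linear in $u$
solves the linearized flow $\partial_\tau\varphi=s^{-2}(\Delta+n)\varphi$, with
$\varphi(\cdot,0)=u$. Separating variables and using $s'=-n/s$, we get
\begin{equation}\label{eq:lin}
w_u=\sum_{k\ge0}s^{\gamma_k}\pi_ku-\frac{\tau}{hs}\pi_1u+O(\|u\|^2),
\qquad\gamma_k=\frac{k(k+n-1)}n-2 .
\end{equation}
The first exponents are $\gamma_0=-2$, $\gamma_1=-1$, $\gamma_2=2/n$ and
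$\gamma_3=1+6/n$. At $\tau=h$ the terms of degree one cancel. To remove the term
of degree zero, put
\[
\lambda(u)=1+\rho^{-2}\pi_0u,\qquad
\Phi(u)=\frac{1+w_u(\cdot,h)}{\lambda(u)}-1 .
\]
Then $\Gamma_u$ flows in time $h$ to $c(u)+\rho\lambda(u)\Gamma_{\Phi(u)}$. The
map $\Phi$ is analytic near $0\in X$, and
\begin{equation}\label{eq:Phi}
\Phi(u)=\mu\pi_2u+Ku+O(\|u\|^2),\qquad\mu=\rho^{2/n},\quad
K=\sum_{k\ge3}\rho^{\gamma_k}\pi_k .
\end{equation}

The norm of $\pi_k$ on $X$ grows at most polynomially in $k$, so
$\|K\|\le C\rho^{1+6/n}$ with $C$ independent of $\rho$. Fix $\rho$ so small
that, on the complexification of $X$,
\[
\|K\|\le\mu^2,\qquad\|\mu\pi_2+K\|\le\tfrac12\mu^{3/4}.
\]
Then fix $\delta$ so small that, on the complex ball of radius $\delta$, the map
$\Phi$ is holomorphic and satisfies \eqref{eq:Phi} and
$\|\Phi(u)\|\le\mu^{3/4}\|u\|$. We also require that $\lambda(u)>0$ and that
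$\Gamma_u$ be strictly convex for real $u\in B_\delta$.

\smallskip
\emph{Step 2: the map $A$.}
For $u$ in the complex ball, let $u_j=\Phi^j(u)$, and let
$\eps_j=\mu^{3j/2}=\rho^{3j/n}$. Then $\|u_j\|^2\le\eps_j\|u\|^2$, and
\eqref{eq:Phi} gives
\begin{align*}
\mu^{-j-1}\pi_2u_{j+1}-\mu^{-j}\pi_2u_j&=O(\mu^{j/2}\|u\|^2),\\
\|(1-\pi_2)u_{j+1}\|&\le\mu^2\|(1-\pi_2)u_j\|+C\eps_j .
\end{align*}
By the first line, the limit
\[
A(u)=\lim_{j\to\infty}\mu^{-j}\pi_2u_j
\]
is uniform, hence holomorphic, and
$\mu^{-j}\pi_2u_j=A(u)+O(\mu^{j/2}\|u\|^2)$. The case $j=0$ is the asserted
expansion of $A$. The second line gives $(1-\pi_2)u_j=O(\eps_j)$, because
$\mu^2<\mu^{3/2}$. Altogether,
\begin{equation}\label{eq:uj}
u_j=\mu^jA(u)+O(\eps_j)\quad\text{in }X.
\end{equation}

\smallskip
\emph{Step 3: the asymptotics of the flow.}
Let $u\in B_\delta$ be real. By (F3), the flow $\bM_\tau$ of $\Gamma_u$ ends in
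a spherical singularity $(x_*,T)$. By Step 1 and scaling,
$\bM_{\tau_j}=x_j+r_j\Gamma_{u_j}$, where $(x_0,r_0,\tau_0)=(0,1,0)$ and
\[
x_{j+1}=x_j+r_jc(u_j),\qquad r_{j+1}=\rho\lambda(u_j)r_j,\qquad
\tau_{j+1}=\tau_j+hr_j^2 .
\]
Since $\pi_0$ and $\pi_1$ vanish on $E$, \eqref{eq:uj} shows that $c(u_j)$ and
$\lambda(u_j)-1$ are $O(\eps_j)$. Hence $r_j=b\rho^j(1+O(\eps_j))$ for some
$b>0$. In particular the $\bM_{\tau_j}$ shrink to a point, so
$(x_j,\tau_j)\to(x_*,T)$. Summing geometric series, with $2nh=1-\rho^2$, gives
\[
x_j=x_*+O(r_j\eps_j),\qquad 2n(T-\tau_j)=r_j^2(1+O(\eps_j)).
\]

Now let $\tau=\tau_j+\sigma r_j^2$ with $0\le\sigma\le h$, and let
$s=s(\sigma)\in[\rho,1]$. For large $j$, the radius $R$ in \eqref{eq:v}
satisfies
\[
R=r_js\,(1+O(\eps_j))=b\rho^js\,(1+O(\eps_j)),
\]
and so $\eps_j=O(R^{3/n})$. Put $P=b^{-2/n}A(u)$. By \eqref{eq:lin} and
\eqref{eq:uj},
\[
w_{u_j}(\cdot,\sigma)=s^{2/n}\mu^jA(u)+O(\eps_j)=R^{2/n}P+O(R^{3/n}).
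\]
Thus \eqref{eq:step}, applied to $u_j$, shows that every point of
$(\bM_\tau-x_*)/R$ has the form $(1+R^{2/n}P(\theta))\theta+O(R^{3/n})$. The
direction of such a point is $\theta+O(R^{3/n})$, and $P$ is Lipschitz. This
proves \eqref{eq:exp}.
\end{proof}

\section{Slow singularities are stable}\label{S:stable}

We now pull $A$ back to the initial time. Let $\cU\subset X^{n+1}$ be the set of
embeddings of $S^n$ whose MCF ends in a single spherical singularity.

\begin{theorem}[Stability]\label{thm:stability}
Every $F_0\in\cU$ is the center of an open ball $B$ of $X^{n+1}$, contained in
$\cU$, on which there is a real analytic map $a:B\to E$ such that
\[
G\in B\text{ is slow}\iff a(G)\ne0 .
\]
In particular, $\cU$ and the set of slow embeddings are open in $X^{n+1}$.
\end{theorem}

\begin{proof}
By \eqref{eq:v}, there is a time $h>0$ at which the flow of $F_0$ is
$x_*+R\,\Gamma_{\bar u}$ with $\bar u\in B_\delta$. After a translation and a
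dilation, $x_*=0$ and $R=1$. Let $F$ parametrize the flow on $[0,h]$ as in (F2).
Then
\begin{equation}\label{eq:end}
F(\cdot,h)=(1+\bar u\circ\phi)\,\phi
\end{equation}
for a smooth diffeomorphism $\phi$ of $S^n$. Choose a smooth field $\bp$ with
$\langle\bp,\bn\rangle>0$ and $\bp(\cdot,h)=\phi$. This is possible by a
partition of unity, since the inequality is a convex open condition and $\phi$
satisfies it near $\tau=h$.

For $G$ near $F_0$, apply Lemma \ref{lem:analytic} with $V=(1-\tau/h)(G-F_0)$.
The flow $F+V+f_V\bp$ starts at $G$. At time $h$ we have $V=0$ and $\bp=\phi$,
so the flow is then $\Gamma_{u(G)}$, where
\[
u(G)=\bar u+f_V(\cdot,h)\circ\phi^{-1}.
\]
As $\phi$ is fixed, $u(G)\in X$ is analytic in $G$, and it lies in $B_\delta$
for $G$ near $F_0$. By Theorem \ref{thm:local}, we may take $a(G)=A(u(G))$.
\end{proof}

\section{Slow singularities are dense}\label{S:dense}

It remains to show that $a$ cannot vanish identically. Let $\cU^r$ be the set of
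$C^r$ embeddings in $\cU$.

\begin{theorem}[Denseness]\label{thm:denseness}
Let $F_0\in\cU^r$, and let $\bp$ be a $C^r$ vector field transverse to $F_0$.
Then $F_0+f\bp$ is slow for some $f$ arbitrarily small in $C^r$.
\end{theorem}

\begin{proof}
Let $\cZ$ be the set of embeddings in $\cU^r$ that have a $C^r$ neighborhood
containing no slow embedding. We first prove that $\cZ$ is empty.

Let $B$ and $a$ be as in Theorem \ref{thm:stability}, and suppose that $B$
contains some $G_0\in\cZ$. For any $G_1\in B\cap\cU^r$, the function
$z\mapsto a(G_0+z(G_1-G_0))$ is analytic on $[0,1]$ and vanishes for small $z$.
So it vanishes at $z=1$. Thus the $C^r$-open set $B\cap\cU^r$ contains no slow
embedding, and therefore lies in $\cZ$. We conclude that \emph{$\cZ$ is open and
closed in $\cU^r$ for the $C^{2,\alpha}$ topology.}

Any member of $\cU^r$ is joined within $\cU^r$ to a round sphere. Indeed,
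normalize as in the proof of Theorem \ref{thm:stability}. First follow the flow
$F(\cdot,\tau)$ up to the embedding \eqref{eq:end}. Then follow
$(1+z\bar u\circ\phi)\phi$ from $z=1$ to $z=0$. This path is continuous in $C^0$
and bounded in $C^{2,\beta}$ by (F2), so it is continuous in $C^{2,\alpha}$. Its
endpoint $\phi$ is not in $\cZ$: for $0\neq P\in E$ and small $\eps\ne0$,
\[
A(\eps P)=\eps P+O(\eps^2)\ne0,
\]
so $(1+\eps P\circ\phi)\phi$ is slow. Hence no point of the path is in $\cZ$,
and $\cZ=\emptyset$.

Finally, we check that perturbations along $\bp$ suffice. Let $B$ and $a$ belong
to $F_0$, and suppose that $a(F_0+f\bp)=0$ for all $f$ small in $C^r$. By
analyticity along segments, the same holds for all $f\in C^r$ with
$F_0+f\bp\in B$. The map $(\theta,z)\mapsto F_0(\theta)+z\bp(\theta)$ gives
$C^r$ coordinates near the image of $F_0$. So every $G$ that is $C^r$-close to
$F_0$ has the same image as some $F_0+f\bp$, where $f\in C^r$ is bounded in
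$C^{2,\beta}$ and small in $C^0$, hence small in $C^{2,\alpha}$. No such $G$ is
slow. This means that $F_0\in\cZ$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:main2}]
Let $\cR$ be the set of slow hypersurfaces in $\cH$. It is open by Theorem
\ref{thm:stability} and dense by Theorem \ref{thm:denseness}. The rate of
convergence was read off from \eqref{eq:exp} in Section \ref{S:sph}. This proves
Theorem \ref{thm:main2}.

The set $\cR\cap\cG$ is open in $\cG$. Given a member of $\cG$, an arbitrarily
small perturbation along $\bp$ makes $H>0$, by Lemma \ref{lem:strict}, and stays
in $\cH$, by Theorem \ref{thm:stability}. A further, smaller perturbation along
$\bp$ makes it slow and keeps $H>0$. So $\cR\cap\cG$ is dense in $\cG$, and
Proposition \ref{prop:arrival} gives Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{Strict mean convexity}

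Running the flow for a short time makes $H$ positive, but for noninteger $r$
this need not be a small perturbation in $C^r$. The following lemma covers all
$r$.

\begin{lemma}\label{lem:strict}
Let $F_0$ be a $C^r$ embedding of $S^n$ with $H\ge0$, and let $\bp$ be a
transverse $C^r$ vector field. There is a smooth function $f$ such that
$F_0+\eps f\bp$ has $H>0$ for all small $\eps>0$.
\end{lemma}

\begin{proof}
We may assume that $\langle\bp,\bn\rangle>0$. The compact set $N=\{H=0\}$ omits
some point $q$, for instance one where $|F_0|$ is largest. A stereographic
coordinate with pole $q$, cut off near $q$, is a smooth function $\zeta$ with no
critical point on $N$. Let $f=-e^{m\zeta}$. From
$H=-g^{ij}\langle\nabla_i\nabla_jF,\bn\rangle$ we get
\[
\frac{d}{d\eps}\Big|_{\eps=0}H(F_0+\eps f\bp)
=e^{m\zeta}\big(m^2\langle\bp,\bn\rangle\,g^{ij}\nabla_i\zeta\nabla_j\zeta
+O(m)\big).
\]
For large $m$ this is positive on a neighborhood of $N$. Outside that
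neighborhood, $H(F_0)$ has a positive lower bound. The lemma follows.
\end{proof}

\end{document}
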